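\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}

\title{The Period and Index of Shimura Curves}
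\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F80, 14G12}

\begin{document}

\begin{abstract}
Poonen and Stoll asked whether the torsors $\Pic^d$ of a Shimura curve are trivial whenever they are everywhere locally trivial. We prove that every Shimura curve $X_0^D(N)$ with $D>1$ has index $2$ over $\Q$, and period $1$ or $2$ according as its genus is even or odd. The answer is therefore yes over $\Q$, and yes over all number fields in even genus. Every curve of odd genus gives counterexamples over a positive proportion of imaginary quadratic fields.
\end{abstract}

\maketitle

\section*{Introduction}

A curve with no rational points may still have rational divisors of small degree. The least positive degree of a rational divisor is called the index, and the least positive degree of a Galois-invariant divisor class is called the period. For a modular curve $X_0(N)$ both are $1$, because of the cusp at infinity. The Shimura curve $X=X_0^D(N)$, attached to a quaternion algebra of discriminant $D>1$, has no cusps. It does not even have real points, so its index is even.

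The natural way to bound the index from above is to use CM points. If $K$ is an imaginary quadratic field in which the primes dividing $D$ are inert and those dividing $N$ split, then the index divides twice the class number $h_K$. To rule out an odd prime factor $\ell$, we would like such a field with $\ell\nmid h_K$. For any one curve we can search for it. In general there is a theorem of Wiles (\cite{W15}), but it has side conditions. For example, it does not allow us to prescribe that a prime $q$ with $q\equiv 1 \pmod \ell$ and $q\equiv 3\pmod 4$ is non-split. Unfortunately the primes $\ell$ dividing $q-1$ for some $q\mid D$ are among those which can divide the canonical degree of $X$, so they cannot be ignored. We will use a different method to obtain the following.

\begin{theorem}\label{main}
Let $X=X_0^D(N)$ with $D>1$, and let $g$ be its genus. Then $X$ has index $2$ over $\Q$. Its period is $1$ if $g$ is even, and $2$ if $g$ is odd.
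\end{theorem}

The divisor classes of degree $d$ form a torsor $\Pic^d$ under the Jacobian $J$ of $X$. For $N=1$, Jordan and Livn\'e (\cite{JL}) determined the local fields over which these torsors are trivial. If $\Pic^d$ is trivial over every completion of a number field $k$, it gives an element of the Tate--Shafarevich group $\Sha(J/k)$. Poonen and Stoll showed that this element pairs to zero with itself under the Cassels--Tate pairing, and left open whether it is always zero (\cite{PS}, Section 10). We answer their question, for all $N$.

\begin{theorem}\label{hasse}
Let $X$ and $g$ be as in Theorem \ref{main}, and let $d$ be an integer.
\begin{enumerate}
\item If $dg$ is even, then $\Pic^d$ is trivial over $\Q$.
\item If $dg$ is odd, then $\Pic^d(\R)$ is empty. Consider the imaginary quadratic fields $k$ in which every prime dividing $D$ is inert, ordered by discriminant. For all of them $\Pic^d$ lies in $\Sha(J/k)$, and for all but a set of density zero it has order $2$ there.
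\end{enumerate}
\end{theorem}

\begin{corollary}
The torsor $\Pic^d$ satisfies the Hasse principle over every number field with a real place. It satisfies the Hasse principle over all number fields if and only if $dg$ is even.
\end{corollary}

Failures of the Hasse principle for the curve $X$ itself were found by Jordan (\cite{Jor}), and studied further by Skorobogatov (\cite{Sko}) and Clark (\cite{Cla}), among others. When $g\geq 2$, the absence of points on $X$ does not imply the absence of points on $\Pic^1$.

Most of the work goes into the odd part of the index. Every self-correspondence of a curve has Lefschetz number divisible by the index. We apply this in the $\ell$-adic Hecke algebra of covers of $X$, and find that if $\ell$ divides the index, then it divides the number of newforms of suitable level with a given residual representation. We then use Ramakrishna's deformation theory (\cite{Ram}, see also \cite{KR} and \cite{Tay}) to make this number equal to $1$. The use of trace formulae to prove indivisibility goes back to Hartung (\cite{Har}), and they are combined with Galois representations in \cite{W15}. For even genus we also need an invariant divisor class of odd degree, which we construct from modular forms of weight $3$ or $6$.

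\subsection*{Notation}
All curves are smooth, projective and geometrically connected. The letters $\ell,p,q,r,s,w$ denote primes. We write $G_k$ for the absolute Galois group of $k$, and $G_q$ for a decomposition group at $q$ in $G_\Q$.

Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$, and let $N$ be a positive integer prime to $D$. Let $\Gamma$ be the group of elements of norm $1$ in an Eichler order of level $N$. Then $X=X_0^D(N)$ is the canonical model over $\Q$ of the quotient of the upper half plane by $\Gamma$.

\begin{definition}[Period and index]
Let $Y$ be a curve over a field $k$ of characteristic $0$, with Jacobian $J_Y$. Its index is the greatest common divisor of the degrees of its closed points. Its period is the order of the class $c$ of $\Pic^1$ in $H^1(k,J_Y)$.
\end{definition}

The class of $\Pic^d$ is $dc$, and the period divides the index. If there is a morphism $Y'\to Y$ over $k$, then the index of $Y$ divides that of $Y'$.

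We will use the following standard facts about $X$.
\begin{itemize}
\item[(S1)] $X(\R)$ is empty (\cite{Sh75}).
\item[(S2)] Call an imaginary quadratic field $K$ a Heegner field if the primes dividing $D$ are inert in $K$ and those dividing $N$ split. Then $X$ has a point over the Hilbert class field of any Heegner field (\cite{Sh67}).
\item[(S3)] The Hecke correspondences $T_s$ for $s\nmid DN$ and $U_q$ for $q\mid N$ are defined over $\Q$. Both projections have degree $s+1$ for $T_s$, and degree $q$ for $U_q$. As a module for these operators, $H^0(X_\CC,\Omega^1)$ is isomorphic to the subspace of $S_2(\Gamma_0(DN))$ which is new at every prime dividing $D$ (\cite{Sh67}; \cite{JaL}, Section 16).
\item[(S4)] We have $12(g-1)=\mu-3e_2-4e_3$ (\cite{Voi}, Chapter 39), where
\[
\mu=N\prod_{q\mid D}(q-1)\prod_{q\mid N}\Big(1+\frac1q\Big),\qquad
e_2=\prod_{q\mid D}\Big(1-\Big(\frac{-4}{q}\Big)\Big)\prod_{q\mid N}\Big(1+\Big(\frac{-4}{q}\Big)\Big),
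\]
except that $e_2=0$ if $4\mid N$. The number $e_3$ is given by the same product with $-3$ in place of $-4$, except that $e_3=0$ if $9\mid N$.
\end{itemize}

\section{Self-correspondences}

In this section $Y$ is any curve over $\Q$, and $\ell$ is any prime. By a correspondence we mean a divisor $C$ on $Y\times Y$ whose components dominate both factors. It has degrees $d_1(C)$ and $d_2(C)$ over the two factors, and it acts on the Tate module $H=T_\ell J_Y$. Correspondences can be composed, and both degrees are multiplicative. Our starting point is the Lefschetz fixed point formula.

\begin{theorem}[\cite{Ful}, Section 16.1]\label{lef}
If $\Delta$ is the diagonal in $Y\times Y$, then
\[
C\cdot\Delta=d_1(C)+d_2(C)-\mathrm{tr}(C\mid H).
\]
\end{theorem}

\begin{corollary}\label{div}
If $C$ is defined over $\Q$ and $\ell$ divides the index of $Y$, then
\[
\mathrm{tr}(C\mid H)\equiv d_1(C)+d_2(C)\pmod \ell.
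\]
\end{corollary}
\begin{proof}
The number $C\cdot\Delta$ is the degree of the line bundle $\cO(C)|_\Delta$ on $\Delta\cong Y$. This bundle is defined over $\Q$, so its degree is a multiple of the index.
\end{proof}

We next extend this congruence to an $\ell$-adic algebra of endomorphisms, and test it on an element supported at one prime. Bell (\cite{Bel}) uses the same device with an identity for determinants on Tate--Shafarevich groups.

Suppose we are given correspondences $C_i$ over $\Q$ which commute on $H$ and satisfy $d_1(C_i)=d_2(C_i)$. Let $\T$ be the polynomial ring over $\Z$ on the $C_i$, and let $\deg:\T\to\Z$ be the ring homomorphism sending $C_i$ to $d_1(C_i)$.

\begin{lemma}\label{local}
Suppose $\ell$ divides the index of $Y$. Let $\m$ be a maximal ideal of $\T$ which contains $\ell$ but does not contain $\ker(\deg)$. Then $\ell$ divides the $\Z_\ell$-rank of $H_\m$.
\end{lemma}
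\begin{proof}
Each monomial in $\T$ acts as a correspondence over $\Q$. By Corollary \ref{div} and linearity,
\[
\mathrm{tr}(t\mid H)\equiv 2\deg(t)\pmod\ell\qquad\text{for all } t\in\T\otimes\Z_\ell.
\]
Let $\T\otimes\Z_\ell$ act on $H\oplus\Z_\ell$, through $\deg$ on the second summand. Its image is a finite commutative $\Z_\ell$-algebra, and hence a product of local rings. So there is some $t$ which acts as the projection onto the localisation at $\m$. By the assumption on $\m$, this localisation is $H_\m\oplus 0$. Thus $\deg(t)=0$, and the trace of $t$ on $H$ is the rank of $H_\m$.
\end{proof}

\section{The Index}

CM points are enough to deal with the primes $2$ and $3$.

\begin{lemma}\label{cm}
For any prime $q\nmid D$, there is a Heegner field of odd class number in which $q$ splits. There is also a Heegner field of class number prime to $3$.
\end{lemma}
\begin{proof}
Let $n=8DNq$. The splitting conditions hold for all discriminants in a suitable class $m$ modulo $n$, with $m$ prime to $n$ and $m\equiv1\pmod 4$. By Dirichlet's theorem there is a prime $r\equiv -m\pmod n$, and by genus theory $\Q(\sqrt{-r})$ has odd class number.

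Nakagawa and Horie (\cite{NH}, Theorem 1) showed that the $3$-torsion of the class group has average size $2$ over the negative fundamental discriminants in such a class. It must therefore sometimes be trivial.
\end{proof}

Now fix a prime $\ell\geq5$, which is allowed to divide $DN$. Let $\chi$ be the $\ell$-adic cyclotomic character. We first choose a residual representation.

\begin{lemma}\label{curve}
There is a semistable elliptic curve $E/\Q$ with squarefree discriminant, whose conductor $M$ is divisible by every prime dividing $DN\ell$, and for which $\bar\rho:G_\Q\to\mathrm{Aut}(E[\ell])=\GL_2(\F_\ell)$ is surjective.
\end{lemma}
\begin{proof}
The curve $E:y^2+xy=x^3+a$ has $c_4=1$, $c_6=-1-864a$ and discriminant $-a(432a+1)$. Pick a prime $r\equiv3\pmod4$ not dividing $6DN\ell$. Impose the conditions $a\equiv q\pmod{q^2}$ for each $q\mid DN\ell$, and $432a+1\equiv r\pmod{r^2}$. At any other prime $q$, at most two classes of $a$ modulo $q^2$ make the discriminant divisible by $q^2$. The squarefree sieve for linear polynomials therefore gives $a>0$ satisfying our conditions with $M=a(432a+1)$ squarefree. As $c_4=1$, the curve is semistable of conductor $M$. It has non-split reduction at $r$, because $-c_6\equiv-1\pmod r$.

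For $q\mid M$, let $\delta_q$ be the unramified character of $G_q$ sending Frobenius to $a_q(E)=\pm1$. The Tate parametrisation gives
\begin{equation}\label{shape}
\bar\rho|_{G_q}\cong\delta_q\otimes\begin{pmatrix}\chi&*\\0&1\end{pmatrix}.
\end{equation}
The Tate parameter has valuation $1$, so this extension is non-split. Suppose $E[\ell]$ had a one-dimensional quotient. Then its character would restrict to $\delta_q$ at every $q\mid M$, including $q=\ell$. It would be unramified everywhere, and so trivial, contradicting $\delta_r\neq1$. Hence $\bar\rho$ is irreducible. Its image has order divisible by $\ell$, so contains $\mathrm{SL}_2(\F_\ell)$ (\cite{Se72}, Proposition 15), and its determinant is surjective.
\end{proof}

Fix such a curve. Since the discriminant is squarefree, $\bar\rho$ is ramified at every $q\mid M$, and is not finite at $\ell$ (\cite{Se87}, Section 2.9).

\begin{definition}[Special lifts]
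Call a squarefree positive integer $Q$ admissible if it is prime to $M$, and $\bar\rho(\Frob_q)$ is conjugate to $\mathrm{diag}(2,1)$ for every $q\mid Q$. For these primes $q\equiv2\pmod\ell$, and \eqref{shape} holds with $\delta_q=1$.

Let $R$ be a complete Noetherian local $\Z_\ell$-algebra with residue field $\F_\ell$. A lift $\rho:G_\Q\to\GL_2(R)$ of $\bar\rho$ is $Q$-special if
\begin{itemize}
\item it has determinant $\chi$, and is unramified outside $MQ$;
\item for each $q\mid MQ$, the restriction $\rho|_{G_q}$ has the shape \eqref{shape} in some basis of $R^2$.
\end{itemize}
\end{definition}

The next lemma is a case of Ramakrishna's method (\cite{Ram}, \cite{KR}, \cite{Tay}). We give the argument for the local conditions we need.

\begin{lemma}\label{rigid}
There is an admissible $Q$ for which the universal ring of $Q$-special deformations is $\Z_\ell$.
\end{lemma}
\begin{proof}
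We begin with the local condition at $q\mid MQ$. Choose $\sigma\in G_q$ such that $\bar\rho(\sigma)$ is not the scalar $\delta_q(\sigma)$. For a lift of the shape \eqref{shape}, the stable line is spanned by any column of $\rho(\sigma)-\delta_q(\sigma)$ with non-zero reduction. So the line is determined by $\rho$, and is defined over any local subring containing the entries of $\rho$. It follows that we have a deformation condition. It is unobstructed, because Kummer theory shows that $H^1(G_q,R(1))\to H^1(G_q,R'(1))$ is onto for any surjection $R\to R'$ of Artinian coefficient rings.

Let $W=\mathrm{ad}^0\bar\rho$, and let $\mathfrak n\cong\F_\ell(1)$ be its $G_q$-submodule of strictly upper triangular matrices. The tangent space of the condition is the image $L_q$ of $H^1(G_q,\mathfrak n)$ in $H^1(G_q,W)$. Thus there is an exact sequence
\[
0\to H^0(G_q,\mathfrak n)\to H^0(G_q,W)\to H^0(G_q,W/\mathfrak n)\to H^1(G_q,\mathfrak n)\to L_q\to0.
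\]
The module $W/\mathfrak n$ is an extension of $\F_\ell(-1)$ by $\F_\ell$. The group $G_q$ acts non-trivially on it: through $\chi$ if $q\mid\ell Q$, and through unipotent inertia otherwise. So its invariants have dimension $1$. Using $H^1(G_q,\mathfrak n)=\Q_q^\times/\Q_q^{\times\ell}$, we get
\[
\dim L_q-\dim H^0(G_q,W)=\begin{cases}1&\text{if }q=\ell,\\0&\text{otherwise.}\end{cases}
\]

Let $\Sel_Q\subset H^1(G_\Q,W)$ consist of the classes which are unramified outside $MQ$ and lie in $L_q$ for $q\mid MQ$. Let $\Sel_Q^*\subset H^1(G_\Q,W(1))$ be defined by the orthogonal conditions. The modules $W$ and $W(1)$ are irreducible, so have no global invariants. The Greenberg--Wiles formula (\cite{DDT}, Section 2.3) then reads
\begin{equation}\label{gw}
\dim\Sel_Q-\dim\Sel_Q^*=\sum_{q\mid MQ}\big(\dim L_q-\dim H^0(G_q,W)\big)-\dim H^0(G_\R,W).
\end{equation}
As $\bar\rho$ is odd, the right hand side is $1-1=0$. When the local conditions are unobstructed and $\Sel_Q^*=0$, the universal ring is a power series ring over $\Z_\ell$ in $\dim\Sel_Q$ variables (\cite{Ram}; \cite{Tay}, Section 1). So, starting from $Q=1$, it is enough to show that a non-zero $\Sel_Q$ can be made smaller by adding a prime.

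Take non-zero classes $\phi\in\Sel_Q$ and $\psi\in\Sel_Q^*$. Let $F=\Q(E[\ell])$, with Galois group $G=\GL_2(\F_\ell)$, and let $U\subset G$ be the upper unipotent subgroup. The groups $H^1(U,W)$ and $H^1(U,W(1))$ are lines, on which $\mathrm{diag}(a,1)$ acts by $a^{-2}$ and $a^{-1}$ respectively. These characters are non-trivial since $\ell\geq5$. As $U$ is a Sylow $\ell$-subgroup, we deduce that $H^1(G,W)=H^1(G,W(1))=0$. So $\phi$ and $\psi$ have non-zero restrictions to $G_F$. The irreducible modules $W$ and $W(1)$ have different central characters, and hence
\[
(\phi,\psi):G_F\to W\oplus W(1)
\]
is surjective.

The matrix $\mathrm{diag}(2,1)$ has eigenvalues $2,1,2^{-1}$ on $W$, and $4,2,1$ on $W(1)$. Choose $\sigma\in G_\Q$ mapping to this matrix. After multiplying it by an element of $G_F$, we may assume that
\[
\phi(\sigma)\notin(\sigma-1)W\qquad\text{and}\qquad\psi(\sigma)\notin(\sigma-1)W(1).
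\]
By the Chebotarev density theorem, there is a prime $q$ such that $Qq$ is admissible, and both $\phi$ and $\psi$ have non-zero restriction to $G_q$.

As a $G_q$-module, $W=\F_\ell(1)\oplus\F_\ell\oplus\F_\ell(-1)$. Since $q\not\equiv\pm1\pmod\ell$, the space $H^1(G_q,W)$ is the direct sum of the line $L_q$ and the line of unramified classes. Now remove the condition at $q$ from $\Sel_Q$. This raises the right hand side of \eqref{gw} by $1$. It also lowers the dimension of the dual Selmer group by exactly $1$, because $\psi$ spans the unramified classes in $H^1(G_q,W(1))$. Therefore the relaxed Selmer group is still $\Sel_Q$. It follows that $\Sel_{Qq}$ consists of the classes in $\Sel_Q$ which vanish on $G_q$, and $\phi$ is not one of them.
\end{proof}

Identify $\CC$ with $\bar\Q_\ell$. By a newform we mean a normalised newform $f$ of weight $2$ and trivial character. Galois conjugates are counted separately. Write $\rho_f$ for its $\ell$-adic representation, with determinant $\chi$.

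We recall what local--global compatibility (\cite{Car}, and \cite{Sai} at $\ell$) says here. If $q$ exactly divides the level, then $\rho_f|_{G_q}$ has the shape \eqref{shape}, for the unramified character sending Frobenius to $a_q(f)=\pm1$. Conversely, a representation of this shape is semistable, so $q^2$ does not divide the level. In that case $q$ does divide the level, as otherwise $a_q(f)=\pm(q+1)$ would violate the Weil bound.

If $\bar\rho_f\cong\bar\rho$, then the level of $f$ is a multiple of $M$, since $\bar\rho$ is ramified at each $q\mid M$ and is not finite at $\ell$. Suppose also that $Q$ is admissible, and that $q\mid MQ$ exactly divides the level. Then
\begin{equation}\label{sign}
a_q(f)=\delta_q(\Frob_q).
\end{equation}
For $q\mid M$ this holds because $\bar\rho|_{G_q}$ has a unique one-dimensional quotient. For $q\mid Q$ it holds because $\{1,2\}\neq\{-1,-2\}$ in $\F_\ell$.

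For admissible $Q$, let $n(Q)$ be the number of newforms $f$ of level $MQ$ with $\bar\rho_f\cong\bar\rho$.

\begin{lemma}\label{one}
If $Q$ is as in Lemma \ref{rigid}, then $n(Q)=1$.
\end{lemma}
\begin{proof}
Let $\rho$ be the universal $Q$-special lift, with coefficients in $\Z_\ell$. The representation $\bar\rho$ is modular, semistable and surjective. By Wiles and Taylor--Wiles (\cite{W95}, \cite{TW}), every lift of $\bar\rho$ which has determinant $\chi$, is ramified at finitely many primes and is ordinary at $\ell$ comes from a newform. This applies to $\rho$, and by the discussion above the level is $MQ$.

Conversely, let $f$ be counted by $n(Q)$. Realise $\rho_f$ over the integers of a finite extension of $\Q_\ell$, in a basis in which it reduces to $\bar\rho$. Its entries lie in the subring $R$ of elements whose reduction is in $\F_\ell$. By \eqref{sign} and the first paragraph of the proof of Lemma \ref{rigid}, it is a $Q$-special lift over $R$. So it is isomorphic to $\rho\otimes R$, and this determines $f$.
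\end{proof}

\begin{lemma}\label{many}
If $\ell$ divides the index of $X$, then $\ell$ divides $n(Q)$ for every admissible $Q$.
\end{lemma}
\begin{proof}
Let $N'=\mathrm{lcm}(N,MQ/D)$ and $Y=X_0^D(N')$. This curve maps to $X$ over $\Q$, so $\ell$ divides its index. Let $\T$ be the polynomial ring on the $T_s$ for $s\nmid MQ$ and the $U_q$ for $q\mid N$. Let $\m$ be the maximal ideal generated by $\ell$ and all the elements $T_s-a_s(E)$ and $U_q-a_q(E)$. There is a prime $s$ with $\bar\rho(\Frob_s)=-1$, and then $T_s-s-1$ is in $\ker(\deg)$ but not in $\m$. So Lemma \ref{local} applies.

Let $S$ be the $D$-new subspace of $S_2(\Gamma_0(DN'))$. Let $S_\m$ be the sum of its generalised eigenspaces whose eigenvalues reduce to those given by $\m$. By (S3) and the Hodge decomposition, $H_\m$ has rank $2\dim S_\m$. Hence $\ell$ divides $\dim S_\m$.

Now $S$ has a basis consisting of the forms $f(bz)$, where $f$ is a newform of level $M_f$, $D\mid M_f$, and $bM_f\mid DN'$. Only those $f$ with $\bar\rho_f\cong\bar\rho$ can contribute to $S_\m$, and for them $M\mid M_f$. In particular, every $q\mid N$ divides $M_f$, so
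\[
U_q\big(f(bz)\big)=\begin{cases}f(bz/q)&\text{if }q\mid b,\\ a_q(f)f(bz)&\text{if }q\nmid b.\end{cases}
\]
Each $U_q$ must act invertibly on $S_\m$. If $q^2\mid M_f$, then $q\mid N$ and $a_q(f)=0$, so $f$ contributes nothing. Otherwise $M_f=MQ'$ for some $Q'\mid Q$. In that case, by \eqref{sign}, it contributes one dimension for each $b$ which is prime to $N$. These $b$ are the divisors of $Q/Q'$. Writing $\tau$ for the number of divisors, we have
\[
\sum_{Q'\mid Q}\tau(Q/Q')\,n(Q')=\dim S_\m\equiv0\pmod\ell.
\]
Divisors of admissible integers are admissible, so induction on $Q$ finishes the proof.
\end{proof}

\begin{corollary}\label{index}
The curve $X$ has index $2$.
\end{corollary}
\begin{proof}
A number field of odd degree has a real place, so the index is even by (S1). By (S2) it divides $2h_K$ for every Heegner field $K$, so by Lemma \ref{cm} it is not divisible by $4$ or $3$. Lemmas \ref{one} and \ref{many} show that it has no prime factor $\ell\geq5$.
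\end{proof}

\section{The Period}

We now know that the class $c$ of $\Pic^1$ satisfies $2c=0$. In odd genus it is non-zero for a classical reason (see \cite{GH}).

\begin{lemma}\label{real}
If $g$ and $d$ are odd, then $\Pic^d(\R)$ is empty.
\end{lemma}
\begin{proof}
A real point gives a line bundle $\mathcal L$ of degree $d$ on $X_\CC$, with a lift of complex conjugation to $\mathcal L$. After scaling, the square of the lift is $\pm1$. If it is $1$, then $\mathcal L$ descends to $\R$, so $d$ is even by (S1). If it is $-1$, then $H^0(\mathcal L)$ and $H^1(\mathcal L)$ are vector spaces over Hamilton's quaternions, so have even complex dimension. Riemann--Roch then shows that $d+1-g$ is even. Both cases are impossible.
\end{proof}

The curves of even genus are easy to list.

\begin{lemma}\label{genus}
The genus $g$ is even if and only if $N=1$ and $D=2p$ with $p\equiv3$ or $5\pmod8$.
\end{lemma}
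\begin{proof}
The number $e_3$ is even, because $D$ has a prime factor other than $3$. So by (S4), $g$ is even if and only if $\mu-3e_2\equiv4\pmod8$.

Let $t$ be the number of odd primes dividing $DN$. Each contributes an even factor to both $\mu$ and $e_2$, and the two factors are congruent modulo $4$. The prime $2$ contributes odd factors to both, unless $4\mid N$, in which case it contributes even factors to both. Hence $2^{t+1}$ divides $\mu-3e_2$, and $g$ is odd if $t\geq2$.

As $D$ has at least two prime factors, the only remaining case is $D=2p$ and $N=1$. Here $\mu-3e_2$ is $p-1$ if $p\equiv1\pmod4$, and $p-7$ if $p\equiv3\pmod4$.
\end{proof}

For these curves we twist a power of the Hodge bundle by a quadratic character. The character comes from the Shimura covering at $p$, which is also used in \cite{Jor} and \cite{Sko}.

\begin{lemma}\label{odd}
Suppose $N=1$ and $D=2p$. If $p\equiv5\pmod8$, then $\Pic^{(p-1)/4}$ has a rational point. If $p\equiv3\pmod8$, then $\Pic^{(p-1)/2}$ has a rational point.
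\end{lemma}
\begin{proof}
Let $\cO\subset B$ be the maximal order defining $\Gamma$. Let $\mathcal X$ be the moduli stack over $\Q$ of abelian surfaces with an action of $\cO$, and $A$ the universal surface. The coarse space of $\mathcal X$ is $X$. Over $\CC$, it is the orbifold quotient of the upper half plane by $\Gamma$, and the surface at $z$ is $\CC^2/\cO\binom z1$ (\cite{Voi}, Chapter 43). We will define two line bundles on $\mathcal X_{\bar\Q}$ whose isomorphism classes are fixed by $G_\Q$.

First, choose an idempotent $e$ of rank $1$ in $\cO\otimes\bar\Q\cong M_2(\bar\Q)$, and let $\omega$ be the dual of $e\,\mathrm{Lie}(A)$. Conjugating by $\sigma\in G_\Q$ replaces $e$ by $\sigma(e)$. All idempotents of rank $1$ are conjugate in $M_2(\bar\Q)$, so the class of $\omega$ is invariant. Over $\CC$, the sections of $\omega^{\otimes j}$ are the modular forms of weight $j$ for $\Gamma$.

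Second, let $\mathfrak p$ be the two-sided prime of $\cO$ above $p$. Then $A[\mathfrak p]$ is a local system of rank $1$ over $\cO/\mathfrak p\cong\F_{p^2}$, so it gives a character $\theta:\pi_1(\mathcal X)\to\F_{p^2}^\times$. On $\Gamma$, this is reduction modulo $\mathfrak p$ or its inverse, and its values have norm $1$. Therefore $\theta^{(p+1)/2}$ restricts to a character $\epsilon:\pi_1(\mathcal X_{\bar\Q})\to\{\pm1\}$. It is Galois-invariant, since it extends to the arithmetic fundamental group. So the associated line bundle $\mathcal E$, whose square is trivial, has invariant class.

Put $j=3$ if $p\equiv5\pmod8$, and $j=6$ if $p\equiv3\pmod8$. We claim that all stabilisers act trivially on the fibres of $\omega^{\otimes j}\otimes\mathcal E$. The stabilisers in $\Gamma$ are cyclic of order $2$, $4$ or $6$, and act faithfully on the fibres of $\omega$. Elements of order $3$ act trivially on both $\omega^{\otimes j}$ and $\mathcal E$. For the others we consider the two cases.
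\begin{itemize}
\item If $p\equiv5\pmod8$, there are no elements of order $4$, because $p$ splits in $\Q(i)$. The element $-1$ acts by $-1$ on $\omega^{\otimes3}$. It also acts by $-1$ on $\mathcal E$, since $(p+1)/2$ is odd.
\item If $p\equiv3\pmod8$, then $(p+1)/2\equiv2\pmod4$. The element $-1$ acts trivially on both factors. An element of order $4$ has square $-1$, so acts by $-1$ on both $\omega^{\otimes6}$ and $\mathcal E$.
\end{itemize}
This proves the claim. Hence $\omega^{\otimes j}\otimes\mathcal E$ is the pullback of a line bundle $\mathcal L$ on $X_{\bar\Q}$, which is unique up to isomorphism (\cite{Alp}, Theorem 10.3). By uniqueness, the class of $\mathcal L$ is Galois-invariant.

Finally, by the valence formula a non-zero meromorphic modular form of weight $j$, with a character of finite order, has divisor of degree
\[
\frac j2\Big(2g-2+\frac{e_2}2+\frac{2e_3}3\Big)=\frac{j\mu}{12}
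\]
on $X$. Here $\mu=p-1$, so $\mathcal L$ has the required degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The index is $2$ by Corollary \ref{index}, so $2c=0$. If $g$ is odd, then $c\neq0$ by Lemma \ref{real}. If $g$ is even, then Lemmas \ref{genus} and \ref{odd} show that $c$ is also killed by an odd integer, so $c=0$.
\end{proof}

It remains to see what happens to $c$ over quadratic fields. We adapt the usual argument that most quadratic twists of $y^2=f(x)$, for irreducible $f$ of even degree, are not locally soluble (see \cite{Sad}).

\begin{lemma}\label{ram}
Suppose $g$ is odd. There is a set $\mathcal W$ of primes, of positive density, such that $\Pic^1(k)$ is empty for every quadratic field $k$ ramified at a prime of $\mathcal W$.
\end{lemma}
\begin{proof}
For $z\in\Pic^2(\Q)$, let $Z_z$ be the fibre above $z$ of the doubling map $\Pic^1\to\Pic^2$. It is a finite \'etale scheme, which up to isomorphism depends only on $z$ modulo $2J(\Q)$. By the weak Mordell--Weil theorem, there is a finite Galois extension $F/\Q$ over which all the $Z_z$ split. Let $\mathcal W$ be the set of odd primes of good reduction for $X$ which are unramified in $F$, and whose Frobenius in $\mathrm{Gal}(F/\Q)$ is a complex conjugation. It has positive density. By Lemma \ref{real} no $Z_z$ has a real point, so no $Z_z$ has a $\Q_w$-point for $w\in\mathcal W$.

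Suppose $k$ is ramified at $w\in\mathcal W$, and $x\in\Pic^1(k)$. Let $x'$ be its conjugate, and $z=x+x'\in\Pic^2(\Q)$. The doubling map extends to a finite \'etale map of smooth proper $\Z_w$-schemes. The prime of $k$ above $w$ has residue field $\F_w$, and $x$ and $x'$ have the same reduction there. This reduction is therefore an $\F_w$-point of the fibre above $z$. By Hensel's lemma it lifts to a point of $Z_z(\Q_w)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
The class of $\Pic^d$ is $dc$, so (1) follows from Theorem \ref{main}. Suppose $dg$ is odd. Then $dc=c$, and $\Pic^d(\R)$ is empty by Lemma \ref{real}.

If $K$ is a Heegner field of odd class number, then $X$ has a divisor of odd degree over $K$ by (S2). As $2c=0$, the class $c$ dies over $K$. Now let $k$ be imaginary quadratic with every prime dividing $D$ inert, and let $v$ be a place of $k$ above a prime $q$. We can choose such a field $K$ which embeds in $k_v$. Indeed, if $q\mid D$ then any will do, since $K\otimes\Q_q$ and $k_v$ are both the unramified quadratic extension of $\Q_q$. If $q\nmid D$, then Lemma \ref{cm} gives one in which $q$ splits. Hence $c$ dies over $k_v$. The infinite place of $k$ is complex, so $c$ restricts to an element of $\Sha(J/k)$.

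By Lemma \ref{ram}, this element has order $2$ unless $k$ is unramified at every prime of $\mathcal W$. Since $\sum_{w\in\mathcal W}1/w$ diverges, the integers with no prime factor in $\mathcal W$ have density zero. The discriminants of our fields $k$ have positive density, and (2) follows.
\end{proof}

\begin{remark}
The exceptional set in Theorem \ref{hasse}(2) is always infinite. It contains all the Heegner fields of prime discriminant.
\end{remark}

\begin{remark}
Theorem \ref{main} also applies to quotients, in the sense that any curve which receives a morphism from $X_0^D(N)$ over $\Q$ has index at most $2$. This includes all Atkin--Lehner quotients. If such a curve has genus $1$, then by Riemann--Roch it has an equation $y^2=f(x)$ over $\Q$, with $f$ of degree $3$ or $4$.
\end{remark}

\begin{thebibliography}{Sh75}

\bibitem[Alp]{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

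\bibitem[Bel]{Bel} J. Bell, \emph{$p^\infty$-Selmer ranks of CM abelian varieties}, arXiv preprint (2022).

\bibitem[Car]{Car} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

\bibitem[Cla]{Cla} P. L. Clark, \emph{On the Hasse principle for Shimura curves}, Israel J. Math. \textbf{171} (2009), 349--365.

\bibitem[DDT]{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GH]{GH} B. H. Gross and J. Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 157--182.

\bibitem[Har]{Har} P. Hartung, \emph{Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by $3$}, J. Number Theory \textbf{6} (1974), 276--278.

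\bibitem[JaL]{JaL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Jor]{Jor} B. W. Jordan, \emph{Points on Shimura curves rational over number fields}, J. Reine Angew. Math. \textbf{371} (1986), 92--114.

\bibitem[JL]{JL} B. W. Jordan and R. Livn\'e, \emph{Divisor classes on Shimura curves rational over local fields}, J. Reine Angew. Math. \textbf{378} (1987), 46--52.

\bibitem[KR]{KR} C. Khare and R. Ramakrishna, \emph{Finiteness of Selmer groups and deformation rings}, Invent. Math. \textbf{154} (2003), 179--198.

\bibitem[NH]{NH} J. Nakagawa and K. Horie, \emph{Elliptic curves with no rational points}, Proc. Amer. Math. Soc. \textbf{104} (1988), 20--24.

\bibitem[PS]{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem[Ram]{Ram} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002), 115--154.

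\bibitem[Sad]{Sad} M. Sadek, \emph{On quadratic twists of hyperelliptic curves}, Rocky Mountain J. Math. \textbf{44} (2014), 1015--1026.

\bibitem[Sai]{Sai} T. Saito, \emph{Modular forms and $p$-adic Hodge theory}, Invent. Math. \textbf{129} (1997), 607--620.

\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Se87]{Se87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\bar\Q/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

\bibitem[Sh67]{Sh67} G. Shimura, \emph{Construction of class fields and zeta functions of algebraic curves}, Ann. of Math. \textbf{85} (1967), 58--159.

\bibitem[Sh75]{Sh75} G. Shimura, \emph{On the real points of an arithmetic quotient of a bounded symmetric domain}, Math. Ann. \textbf{215} (1975), 135--164.

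\bibitem[Sko]{Sko} A. Skorobogatov, \emph{Shimura coverings of Shimura curves and the Manin obstruction}, Math. Res. Lett. \textbf{12} (2005), 779--788.

\bibitem[Tay]{Tay} R. Taylor, \emph{On icosahedral Artin representations, II}, Amer. J. Math. \textbf{125} (2003), 549--566.

\bibitem[TW]{TW} R. Taylor and A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

\bibitem[Voi]{Voi} J. Voight, \emph{Quaternion algebras}, Graduate Texts in Math. 288, Springer, 2021.

\bibitem[W95]{W95} A. Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\bibitem[W15]{W15} A. Wiles, \emph{On class groups of imaginary quadratic fields}, J. London Math. Soc. \textbf{92} (2015), 411--426.

\end{thebibliography}

\end{document}
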